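\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title[Locally irregular decompositions from a maximum cut]
{A short proof of decomposability of regular graphs to locally irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is locally irregular if none of its edges joins two vertices of equal degree. Przyby{\l}o proved that the edges of a $d$-regular graph can be split among $4$ locally irregular subgraphs whenever $d\geq 54000$. We give a short, deterministic and self-contained proof of this theorem, which shows moreover that $3$ subgraphs suffice for all $d\geq 10^4$. It uses a maximum cut, a greedy vertex colouring and a single lemma on degree residues, proved by reversing directed paths. A small modification yields $3$ subgraphs for every graph of minimum degree at least $19200$, in place of the earlier bound $10^{10}$.
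\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. Although such a graph of order at least $2$ always has two vertices of the same degree, these need not be adjacent. We call $G=(V,E)$ \emph{locally irregular} if $d_G(v)\neq d_G(w)$ whenever $vw\in E$. It is \emph{decomposable} to $k$ locally irregular subgraphs if $E$ is a disjoint union of $k$ sets $E_i$, as usual allowed to be empty, such that all graphs $(V,E_i)$ are locally irregular.

Such decompositions were introduced by Baudon, Bensmail, Przyby{\l}o and Wo\'zniak~\cite{BBPW} in connection with the 1--2--3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT}, now a theorem of Keusch~\cite{Keusch}. The authors of~\cite{BBPW} determined the family $\mathfrak{T}'$ of connected graphs with no decomposition at all, whose members are all subcubic, and conjectured that $3$ subgraphs suffice for the other connected graphs. Sedlar and \v{S}krekovski found a graph requiring $4$, and amended the conjecture accordingly.

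\begin{conjecture}[\cite{SS}]\label{Conj}
Every connected graph outside $\mathfrak{T}'$ has a decomposition to $4$ locally irregular subgraphs.
\end{conjecture}

This is known with $4$ replaced by $328$, due to Bensmail, Merker and Thomassen~\cite{BMT}, by $220$, due to Lu\v{z}ar, Przyby{\l}o and Sot\'ak~\cite{LPS}, and recently by $18$, due to Lintzmayer, Mota, Sambinelli and dos Santos~\cite{LMSS}. Three subgraphs are enough for $d$-regular graphs with $d\geq 10^7$, see~\cite{BBPW}, and for graphs of minimum degree at least $10^{10}$, see~\cite{P16}. With the fourth subgraph permitted by Conjecture~\ref{Conj}, Przyby{\l}o reached much smaller degrees.

\begin{theorem}[\cite{P24}]\label{Four}
If $d\geq 54000$, then every $d$-regular graph has a decomposition to $4$ locally irregular subgraphs.
\end{theorem}

The proof in~\cite{P24} combines the Lov\'asz Local Lemma, the inequalities of Chernoff and McDiarmid with numerically tuned constants, a rounding lemma of Alon and Wei~\cite{AW}, and a theorem on degree constrained subgraphs of Addario-Berry, Dalal, McDiarmid, Reed and Thomason~\cite{ADMRT}. We give an elementary proof which quotes no outside result. It establishes the following stronger statement.

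\begin{theorem}\label{Main}
If $d\geq 10^4$, then every $d$-regular graph has a decomposition to $3$ locally irregular subgraphs.
\end{theorem}

Section~\ref{Outline} describes the idea and its sources. The whole proof consists of Lemma~\ref{ModLemma} in Section~\ref{Tools} and the construction in Section~\ref{ProofSection}. The last section, which is not needed for Theorems~\ref{Four} and~\ref{Main}, shows how to dispense with regularity.

\section{Outline of the main ideas}\label{Outline}

Take a maximum cut of a $d$-regular graph. The edges outside the cut form a graph of maximum degree at most $d/2$, which splits into two graphs $J_1,J_2$ with chromatic numbers of order at most $\sqrt d$. Each vertex meets at least $d/2$ edges of the cut. This is more than enough to extend $J_i$, using cut edges, to a graph $F_i$ in which the degree of every vertex encodes both its colour in $J_i$ and its side of the cut. Then $F_1$ and $F_2$ are locally irregular. The leftover graph $F_3$ contains only cut edges, so its degrees merely have to tell the two sides apart. They do so automatically, modulo $7$.

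Several ingredients come from earlier work. Encoding two vertex labels in the degree residues of two subgraphs, and controlling a third one by subtraction, is the scheme of~\cite{BBPW,P16}. In~\cite{P24} pairs of labels serve to split a graph into two parts of small chromatic number. In those papers the labels are random, and much of the effort goes into the edges whose ends receive unsuitable labels. Starting from a maximum cut removes the need for both. Edges crossing an optimal vertex partition were used to adjust degrees in~\cite{Keusch,LMSS}, and the sides of a bipartite graph were distinguished by degree residues in~\cite{BMT}.

\section{Tools}\label{Tools}

Our only tool is a bipartite variant of a corollary drawn in~\cite{P16} from~\cite{ADMRT}. The idea of optimizing over target degrees and then switching one target is taken from~\cite{ADMRT,ADR}. The argument becomes short when subgraphs of a bipartite graph are viewed as orientations, as in~\cite{Thomassen}. We write $a\equiv b,c\pmod{\lambda}$ if $a$ is congruent to $b$ or to $c$, and similarly for longer lists. The out-degree of $v$ is denoted by $d^+(v)$.

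\begin{lemma}\label{ModLemma}
Let $B$ be a bipartite graph. For every vertex $v$ let $t(v)$ and $\lambda_v\geq 1$ be integers with $d_B(v)\geq 4\lambda_v$. Then $B$ has a spanning subgraph $H$ such that for every $v$,
\begin{equation}\label{Goal}
d_H(v)\equiv t(v),\,t(v)+1 \pmod{\lambda_v}
\quad\text{and}\quad
\Bigl|d_H(v)-\frac{d_B(v)}{2}\Bigr|\leq \lambda_v+\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X,Y$ be the sides of $B$. In any orientation of $B$, the arcs from $X$ to $Y$ form a subgraph with degrees $d^+(v)$ on $X$ and $d_B(v)-d^+(v)$ on $Y$. So, after replacing $t(v)$ by $d_B(v)-t(v)-1$ on $Y$, it suffices to find an orientation satisfying~\eqref{Goal} with $d^+$ in place of $d_H$.

Call $y$ a \emph{target} for $v$ if $y\in t(v)+\frac12+\lambda_v\mathbb{Z}$ and $|y-d_B(v)/2|\leq\lambda_v$. Every vertex has a target. Choose an orientation, and a target $y_v$ for each $v$, so as to minimize
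$$\Phi=\sum_v|\varepsilon(v)|,\qquad\text{where}\quad \varepsilon(v)=d^+(v)-y_v\in\mathbb{Z}+\tfrac12 .$$
We are done if $|\varepsilon(v)|=\frac12$ for all $v$, so suppose that $|\varepsilon(z)|\geq\frac32$ for some $z$. We may assume that $\varepsilon(z)\geq\frac32$, because reversing all arcs and replacing all $t(v)$ and $y_v$ by $d_B(v)-t(v)-1$ and $d_B(v)-y_v$ negates $\varepsilon$ and preserves minimality.

Let $R$ be the set of vertices reachable from $z$ by directed paths, including $z$. Then
\begin{equation}\label{Positive}
\varepsilon(w)\geq\tfrac12\qquad\text{for all } w\in R.
\end{equation}
Indeed, reversing a directed path from $z$ to $w\neq z$ lowers $\varepsilon(z)$ by $1$, raises $\varepsilon(w)$ by $1$ and changes no other value of $\varepsilon$. If $\varepsilon(w)\leq-\frac12$, this decreases $\Phi$.

No arc leaves $R$, so $R$ spans exactly $\sum_{v\in R}d^+(v)$ arcs. Counting these by their heads, we find a vertex $v\in R$ with at least $d^+(v)$ in-neighbours in $R$. Together with~\eqref{Positive} this gives
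$$\frac{d_B(v)}{2}\geq d^+(v)>y_v\geq\frac{d_B(v)}{2}-\lambda_v\geq\lambda_v .$$
Hence $y_v+\lambda_v$ is also a target for $v$, and $v$ has at least $\lambda_v+1$ in-neighbours in $R$. Fix a directed path $P$ from $z$ to $v$, trivial if $v=z$. Choose a set $W\subseteq R$ of $\lambda_v-1$ in-neighbours of $v$ containing neither $z$ nor the predecessor of $v$ on $P$, if there is one.

Now reverse $P$ and all arcs from $W$ to $v$, and replace $y_v$ by $y_v+\lambda_v$. Whether or not $v=z$, the net effect is that $\varepsilon$ drops by $1$ on $W\cup\{z\}$ and is unchanged elsewhere. Thus $|\varepsilon(z)|$ decreases, while by~\eqref{Positive} no $|\varepsilon(w)|$ with $w\in W$ increases. This contradicts the minimality of $\Phi$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{ProofSection}

\subsection{A maximum cut and a vertex colouring}\label{Cut}

Let $G=(V,E)$ be $d$-regular with $d\geq 10^4$. Put $k=\lfloor d/140\rfloor$ and $\lambda=7k$. As $k\geq71$,
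$$10\lambda\leq d/2<70(k+1)\leq k^2 .$$
Choose a partition $V=X\cup Y$ with as many edges between $X$ and $Y$ as possible. Set $\sigma(v)=0$ on $X$ and $\sigma(v)=2$ on $Y$. Let $B$ be the spanning subgraph formed by the edges between $X$ and $Y$, and let $J=G-E(B)$. Moving a vertex to the other side cannot enlarge the cut, so for every $v\in V$,
$$d_B(v)\geq d/2\geq 10\lambda\qquad\text{and}\qquad d_J(v)\leq d/2<k^2 .$$
We may therefore greedily find a proper vertex colouring of $J$ by pairs $(c_1(v),c_2(v))\in\{0,1,\ldots,k-1\}^2$. Assigning each edge to a coordinate in which its ends differ, we decompose $J$ to spanning subgraphs $J_1,J_2$ such that $c_i$ is a proper colouring of $J_i$.

\subsection{Decomposition of $G$ to three subgraphs}\label{Decomposition}

For $i=1,2$ and $v\in V$ let
$$t_i(v)=7c_i(v)+\sigma(v)-d_{J_i}(v).$$
Apply Lemma~\ref{ModLemma} to $B$, with $t=t_1$ and all $\lambda_v=\lambda$, and call the resulting subgraph $B_1$. The degree of $v$ in $B-E(B_1)$ is an integer which is at least $d_B(v)/2-\lambda-\frac12\geq4\lambda-\frac12$, so it is at least $4\lambda$. We can thus apply the lemma again, to $B-E(B_1)$ with $t=t_2$, and obtain a subgraph $B_2$. The graphs
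$$F_1=J_1\cup B_1,\qquad F_2=J_2\cup B_2,\qquad F_3=B-E(B_1\cup B_2)$$
decompose $G$, and for $i=1,2$ and every $v\in V$,
\begin{equation}\label{Code}
d_{F_i}(v)\equiv 7c_i(v)+\sigma(v),\ 7c_i(v)+\sigma(v)+1\pmod{7k}.
\end{equation}

\subsection{Absence of degree conflicts}

Let $i\in\{1,2\}$. By~\eqref{Code}, the number $d_{F_i}(v)$ determines both $c_i(v)$ and $\sigma(v)$. The ends of an edge of $J_i$ differ in $c_i$, and the ends of an edge of $B_i$ differ in $\sigma$. Hence $F_i$ is locally irregular.

Adding the two congruences~\eqref{Code}, we get
$$d-d_{F_3}(v)=d_{F_1}(v)+d_{F_2}(v)\equiv
\begin{cases}
0,1,2\pmod 7&\text{if } v\in X,\\
4,5,6\pmod 7&\text{if } v\in Y.
\end{cases}$$
Every edge of $F_3$ joins $X$ to $Y$, so $F_3$ is locally irregular too. This proves Theorem~\ref{Main}, and with it Theorem~\ref{Four}. \qed

\section{Final remarks}

Regularity served only to provide a common modulus and to control the degrees in $F_3$. Both uses can be avoided, which lowers the bound $10^{10}$ of~\cite{P16}. As in that paper, we let the moduli grow with the degrees so that of any two, one divides the other.

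\begin{theorem}\label{General}
Every graph $G$ of minimum degree at least $19200$ has a decomposition to $3$ locally irregular subgraphs.
\end{theorem}

\begin{proof}
Define $X,Y,\sigma,B,J$ as in Subsection~\ref{Cut}. Let $k_v$ be the largest of the numbers $80\cdot2^s$, $s=0,1,2,\ldots$, not exceeding $d_G(v)/240$, and let $\lambda_v=12k_v$. Then
$$d_B(v)\geq d_G(v)/2\geq10\lambda_v\qquad\text{and}\qquad d_J(v)\leq d_G(v)/2<240k_v\leq3k_v^2 .$$
Go through the vertices in order of non-increasing $k_v$. Choose integers $0\leq c_1(v)<3k_v$ and $0\leq c_2(v)<k_v$ so that every earlier neighbour $w$ of $v$ in $J$ satisfies
$$c_1(v)\not\equiv c_1(w)\pmod{3k_v}\qquad\text{or}\qquad c_2(v)\not\equiv c_2(w)\pmod{k_v}.$$
This is possible, as each $w$ excludes just one of the $3k_v^2$ pairs. Put $vw$ in $J_1$ if the first condition holds, and in $J_2$ otherwise.

As in Subsection~\ref{Decomposition}, two applications of Lemma~\ref{ModLemma} give a decomposition of $G$ to $F_1=J_1\cup B_1$, $F_2=J_2\cup B_2$ and $F_3\subseteq B$, where this time we require
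\begin{align*}
d_{F_1}(v)-4c_1(v)-\sigma(v)&\equiv0,1\pmod{\lambda_v},\\
d_{F_2}(v)-12c_2(v)-4j(v)-\sigma(v)&\equiv0,1\pmod{\lambda_v}.
\end{align*}
Here $j(v)\in\{0,1,2\}$ is chosen between the two applications so that
$$d_G(v)-d_{F_1}(v)-4j(v)-\sigma(v)\equiv
\begin{cases}
1,2\pmod 6&\text{if } v\in X,\\
4,5\pmod 6&\text{if } v\in Y.
\end{cases}$$
Such a choice exists since $0,4,8$ represent all even residues modulo $6$.

Modulo $6$, the degrees in $F_3$ are now $0,1,2$ on $X$ and $3,4,5$ on $Y$, so $F_3$ is locally irregular. For $i=1,2$, the residue of $d_{F_i}(v)$ modulo $4$ determines $\sigma(v)$, so no edge of $B_i$ has ends of equal degree in $F_i$. Finally, let $vw\in E(J_i)$ with $w$ earlier than $v$. Then $\lambda_v$ divides $\lambda_w$. Hence $d_{F_i}(v)=d_{F_i}(w)$ would force $c_1(v)\equiv c_1(w)\pmod{3k_v}$ if $i=1$, and $c_2(v)\equiv c_2(w)\pmod{k_v}$ if $i=2$, contrary to the definition of $J_i$.
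\end{proof}

The constants in Theorems~\ref{Main} and~\ref{General} were chosen to keep the arithmetic simple, and we have not tried to minimize them. The method needs degrees well above the moduli, so it does not address Conjecture~\ref{Conj} for graphs with vertices of small degree.

\begin{thebibliography}{99}

\bibitem{ADMRT}
L. Addario-Berry, K. Dalal, C. McDiarmid, B.A. Reed, A. Thomason,
\emph{Vertex-colouring edge-weightings}, Combinatorica 27 (2007) 1--12.

\bibitem{ADR}
L. Addario-Berry, K. Dalal, B.A. Reed,
\emph{Degree constrained subgraphs}, Discrete Appl. Math. 156 (2008) 1168--1174.

\bibitem{AW}
N. Alon, F. Wei,
\emph{Irregular subgraphs}, Combin. Probab. Comput. 32 (2023) 269--283.

\bibitem{BBPW}
O. Baudon, J. Bensmail, J. Przyby{\l}o, M. Wo\'zniak,
\emph{On decomposing regular graphs into locally irregular subgraphs}, European J. Combin. 49 (2015) 90--104.

\bibitem{BMT}
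J. Bensmail, M. Merker, C. Thomassen,
\emph{Decomposing graphs into a constant number of locally irregular subgraphs}, European J. Combin. 60 (2017) 124--134.

\bibitem{KLT}
M. Karo\'nski, T. {\L}uczak, A. Thomason,
\emph{Edge weights and vertex colours}, J. Combin. Theory Ser. B 91 (2004) 151--157.

\bibitem{Keusch}
R. Keusch,
\emph{A solution to the 1-2-3 conjecture}, J. Combin. Theory Ser. B 166 (2024) 183--202.

\bibitem{LMSS}
C.N. Lintzmayer, G.O. Mota, M. Sambinelli, V.F. dos Santos,
\emph{An 18-colour bound for locally irregular decompositions}, arXiv:2609.09355 (2026).

\bibitem{LPS}
B. Lu\v{z}ar, J. Przyby{\l}o, R. Sot\'ak,
\emph{New bounds for locally irregular chromatic index of bipartite and subcubic graphs}, J. Comb. Optim. 36 (2018) 1425--1438.

\bibitem{P16}
J. Przyby{\l}o,
\emph{On decomposing graphs of large minimum degree into locally irregular subgraphs}, Electron. J. Combin. 23(2) (2016) \#P2.31.

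\bibitem{P24}
J. Przyby{\l}o,
\emph{Decomposability of regular graphs to $4$ locally irregular subgraphs}, arXiv:2402.18739 (2024).

\bibitem{SS}
J. Sedlar, R. \v{S}krekovski,
\emph{Remarks on the Local Irregularity Conjecture}, arXiv:2111.08111 (2021).

\bibitem{Thomassen}
C. Thomassen,
\emph{Graph factors modulo $k$}, J. Combin. Theory Ser. B 106 (2014) 174--177.

\end{thebibliography}

\end{document}
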